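\documentclass[reprint,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\JSE}{\mathrm{J_{SE}}}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\rel}[1]{\|#1\|_{\rm rel}}

\begin{document}

\title{Dressed population eigenstates of the light-coupled SU(d) spin-exchange model\\
and the sharp range of validity of its effective dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ring of $N$ spin-$s$ atoms with $\mathrm{SU}(d)$ spin exchange $\JSE$ and a spin-orbit coupling $\Omega$. Dunikowski and Witkowska constructed population eigenstates of the uncoupled ring and derived from them a second-order effective Hamiltonian. We extend the zero-energy population eigenstates to finite coupling and prove that the expansion is controlled by $\lambda=N\hbar\Omega/|\JSE|$. For $\lambda$ below a constant they deform into a dressed manifold that is invariant up to an error $e^{-c/\lambda^2}$, even when the spin-wave gap is much smaller than the induced energy splittings. This range of couplings is wider by a factor of order $N^2$ than that of the standard Schrieffer--Wolff theorem. We obtain the leading fourth-order Hamiltonian in closed form, and we determine the error of the second-order model from above and from below. For a staggered coupling the dressed states are exact eigenstates labelled by populations. In that case we also prove, for every $s$, that a coherent state reaches the optimal one-axis-twisting squeezing $\frac12(3/2sN)^{2/3}$, up to a factor $1+O(\lambda)+o(1)$.
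\end{abstract}

\maketitle

\section{Introduction}

Alkaline-earth fermions interact in the same way in all of their $d=2s+1$ nuclear spin states~\cite{Gorshkov,Cazalilla}. In a Mott insulator with one atom per site, superexchange only swaps neighbouring atoms, so all permutation-symmetric states have the same energy. A weak field that varies along the lattice lifts this degeneracy and induces all-to-all interactions among the symmetric states. This mechanism belongs to the family of gap-protection schemes~\cite{Rey,He}. It produces one-axis twisting (OAT) for $s=1/2$~\cite{Yanes,Plodzien}, and its second-order theory for $\mathrm{SU}(d)$ magnets was developed in Ref.~\cite{Perlin}.

Dunikowski and Witkowska~\cite{DW} described the relevant states of the spin-exchange (SE) ring by the populations of the magnetic sub-levels. They constructed the ground population eigenstates (GPES) and the neighbouring states with one spin wave ($q$-PES). From these they derived the second-order Hamiltonian induced by spin-orbit coupling, and they tested it numerically for $N=12$. Their companion paper~\cite{DWshort} finds the effective model accurate when the coupling is below about $5\%$ of the energy of the spin wave excited by the light. Over the sizes simulated, this criterion shows little dependence on $N$.

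What happens for large $N$ has remained open. The gap above the GPES closes as $N^{-2}$, while the norm of the coupling grows as $N$. The standard Schrieffer--Wolff theorem~\cite{BDL} therefore needs $\hbar\Omega\lesssim|\JSE|/N^3$. Volume-independent prethermalization bounds~\cite{YinLucas} need the local strength of the perturbation to be below the gap, that is, $\hbar\Omega\ll|\JSE|/N^2$. For two-body perturbations, Bogoliubov theory and semiclassical simulations locate the loss of collective dynamics where the interaction becomes comparable to the gap~\cite{Bahamnia,Duha}, but they give no bound on the error.

In this work we construct the population eigenstates at finite coupling, with error bounds, for $\hbar\Omega\le\lambda_0|\JSE|/N$, where $\lambda_0$ is a constant. We compute the leading correction to the Hamiltonian of Ref.~\cite{DW} and use it to show that the power $1/N$ is optimal. The main new estimate is that a nearest-neighbour interaction differs from its all-to-all average by an operator that is bounded, relative to the exchange energy, by the size of a \emph{single} bond term. Its proof uses summation by parts in a way familiar from hydrodynamic limits~\cite{KL}. We combine it with Bloch's wave operator~\cite{Bloch} and with optimal truncation, as in adiabatic theory~\cite{Nenciu}.

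Section~II defines the model and recalls the second-order Hamiltonian. Section~III presents the fourth-order term and the dressed population eigenstates. Section~IV determines the error of the effective dynamics, Sec.~V treats spin squeezing, and Sec.~VI concludes. The detailed derivations are in the appendices.

\section{The model}

\subsection{The spin exchange model}

The Hilbert space is $(\mathbb C^d)^{\otimes N}$, with periodic boundary conditions and $N\ge10$. For a $d\times d$ matrix $a$, we write $a(j)$ for its action at site $j$ and $\cJ[a]=\sum_ja(j)$ for the collective operator. In particular $J_\sigma=\cJ[s_\sigma]$. If $P_j$ swaps sites $j$ and $j+1$, the SE Hamiltonian of Ref.~\cite{DW} is
\begin{equation}
H_{\rm SE}=-\JSE K,\qquad K=\sum_{j=1}^N(1-P_j).
\end{equation}
The kernel of $K$ is the symmetric subspace. It is spanned by the GPES $|\vec n\rangle$, the normalized equal-weight superpositions of all configurations with $n_m$ atoms in sub-level $m$. We denote its projector by $\Pi$ and put $Q=1-\Pi$.

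The interchange process on a graph has the same spectral gap as the random walk on that graph~\cite{CLR}. Every irreducible representation of the permutation group occurs in the interchange process, so
\begin{equation}
K\ge4\sin^2(\pi/N)\,Q\ge16N^{-2}Q .
\label{eq:gap}
\end{equation}

\subsection{Coupling to light}

The spin-orbit coupling is $V_{\rm soc}=\frac{\hbar\Omega}{2}\sum_j[e^{i\phi j}s_+(j)+{\rm h.c.}]$, with $\phi\in\frac{2\pi}{N}\mathbb Z$. We divide the total Hamiltonian by $-\JSE$ and consider
\begin{equation}
H=K+V,\qquad V=\sum_jv_j(j),\qquad v_j=\omega\,(e^{i\phi j}A+e^{-i\phi j}A^\dagger),\qquad \omega=\frac{\hbar\Omega}{|\JSE|}.
\end{equation}
Spin-orbit coupling corresponds to $A=\pm s_+/2$. Unless stated otherwise, $A$ is any matrix with $\|A\|\le d$. Time is measured in units of $\hbar/|\JSE|$, and all results hold for both signs of $t$, hence for both signs of $\JSE$. We use the abbreviations
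\begin{equation}
\lambda=N\omega,\qquad \tau=\omega^2|t|,\qquad \zeta=\lambda^2+\lambda N^{-1/2},\qquad \varepsilon=2(1-\cos\phi).
\end{equation}

We fix $\kappa>0$ and assume throughout that
\begin{equation}
\phi=\pi\qquad\text{or}\qquad |1-e^{im\phi}|\ge\kappa\ \text{ for }m=1,2,3 .
\label{eq:phi}
\end{equation}
Both phases studied in Ref.~\cite{DW} are allowed. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $\kappa$ and may change from line to line. The symbol $\|\cdot\|$ is the operator norm.

Since $Ka(j)\Pi=[2a(j)-a(j-1)-a(j+1)]\Pi$, we have $KV\Pi=\varepsilon V\Pi$. The second-order Hamiltonian is therefore $H_2=-\Pi V^2\Pi/\varepsilon$. From $\sum_jv_j=0$ we get $\Pi V^2\Pi=\frac12\sum_j\Pi[v_j(1)-v_j(2)]^2\Pi$, and so
\begin{equation}
H_2=N\,\Pi w_{12}\Pi=W\Pi,\qquad W=\frac2{N-1}\sum_{i<j}w_{ij}.
\label{eq:H2}
\end{equation}
Here $w_{ij}$ is the following symmetric two-site operator, placed on sites $i$ and $j$. With $D=A\otimes1-1\otimes A$,
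\begin{equation}
w=-\frac{\omega^2}{2\varepsilon}(DD^\dagger+D^\dagger D)\quad(\phi\ne\pi),\qquad
w=-\frac{\omega^2}{8}(D+D^\dagger)^2\quad(\phi=\pi).
\end{equation}
For spin-orbit coupling these are the effective models of Ref.~\cite{DW}:\footnote{The prefactor in Eq.~\eqref{eq:Wpi} agrees with the last equation of Appendix~D of Ref.~\cite{DW}. The value of $\chi_\pi$ in the main text of that paper is twice as large.}
\begin{align}
W&=\frac{\omega^2}{2\varepsilon(N-1)}\Big(J_x^2+J_y^2-N\cJ[s_x^2+s_y^2]\Big)&&(\phi\neq\pi),\\
W&=\chi\Big(J_x^2-N\cJ[s_x^2]\Big),\qquad\chi=\frac{\omega^2}{4(N-1)}&&(\phi=\pi).
\label{eq:Wpi}
\end{align}

\section{Dressed population eigenstates of $H$}

\subsection{The fourth-order term}

The all-to-all operator $W$ is the permutation average of a nearest-neighbour interaction. The difference between the two,
\begin{equation}
B=\sum_jw_{j,j+1}-W,
\end{equation}
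satisfies $\Pi B\Pi=0$. Acting on a GPES, it creates pairs of spin waves with opposite momenta, which lie outside the $q$-PES manifolds. Their virtual excitation gives the operator
\begin{equation}
H_4=-\Pi BK^{-1}B\Pi=-\frac{N(N-2)(N-3)}{12(N-1)}\,\Gamma,\qquad
\Gamma=\Pi\big(w_{12}^2-2w_{12}w_{13}+w_{12}w_{34}\big)\Pi .
\label{eq:H4}
\end{equation}
The closed form is derived in Appendix~\ref{app:pair}. It shows that $\|H_4\|\le CN^2\omega^4=C\omega^2\lambda^2$. The factor $N^2$ comes from the longest spin waves.

For a unit vector $u\in\mathbb C^d$, put $q=1-|u\rangle\langle u|$ and decompose $w\,u^{\otimes2}=\bar w\,u^{\otimes2}+a\otimes u+u\otimes a+b$, with $a\perp u$ and $b=(q\otimes q)w\,u^{\otimes2}$. In the state $u^{\otimes N}$, the three operators $w_{12}^2$, $w_{12}w_{13}$ and $w_{12}w_{34}$ have expectations $\bar w^2+2\|a\|^2+\|b\|^2$, $\bar w^2+\|a\|^2$ and $\bar w^2$. Hence $\langle\Gamma\rangle_u=\|b\|^2$. For spin-orbit coupling, with $a_\pm=qs_\pm u$, this reads
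\begin{equation}
\langle\Gamma\rangle_u=\frac{\omega^4}{8\varepsilon^2}\Big(\|a_+\|^2\|a_-\|^2+|\langle a_+,a_-\rangle|^2\Big)\quad(\phi\ne\pi),\qquad
\langle\Gamma\rangle_u=\frac{\omega^4}{16}\big({\rm Var}_us_x\big)^2\quad(\phi=\pi).
\label{eq:symbol}
\end{equation}

\subsection{Dressed ground population eigenstates}

Our main result is the following.

\begin{theorem}\label{th:main}
There is a constant $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$, there exists an isometry $U$ from the GPES manifold into the full Hilbert space for which $\Heff=U^\dagger HU$ satisfies
\begin{align}
\|U-\Pi\|&\le C\zeta,\label{eq:m1}\\
\|HU-U\Heff\|&\le C\omega^2e^{-c/\lambda^2},\label{eq:m2}\\
\|\Heff-H_2-H_4\|&\le C\omega^2\lambda^2\big(\lambda^2+N^{-1/2}\big).\label{eq:m3}
\end{align}
\end{theorem}

We call the orthonormal states $U|\vec n\rangle$ the dressed GPES. For spin-orbit coupling the spectrum of $H_2$ has width of order $N\omega^2$. This exceeds the gap~\eqref{eq:gap} as soon as $\lambda\gg N^{-1/2}$, so the theorem cannot rest on the isolation of an energy band.

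The proof has three steps. Appendix~\ref{app:bounds} bounds $B$ and other sums of local terms relative to $K$. Appendix~\ref{app:dress} removes the linear coupling by a unitary transformation, which turns $H$ into $K+W+Z$ with $Z$ small relative to $K+N^{-2}$. Appendix~\ref{app:wave} then constructs $U$. The large term $W$ enters that construction only through commutators, and these are of order $\omega^2$ rather than $N\omega^2$.

\subsection{Exact population eigenstates for $\phi=\pi$}

For $\phi=\pi$ the coupling is $V=\omega\sum_j(-1)^jx(j)$ with $x=A+A^\dagger$. We count populations in an eigenbasis of $x$, with eigenvalues $x_m$. For spin-orbit coupling these are the sub-levels quantized along the $x$ axis. The populations are conserved, and we define their variance
\begin{equation}
\sigma^2(\vec n)=\sum_m\frac{n_m}{N}x_m^2-\Big(\sum_m\frac{n_m}{N}x_m\Big)^2 .
\end{equation}

\begin{theorem}\label{th:pi}
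For $\phi=\pi$ and $\lambda\le\lambda_0$, the isometry $U$ can be chosen so that every $U|\vec n\rangle$ is an exact eigenstate of $H$ with populations $\vec n$. It is the lowest state with these populations, and all other levels with the same populations lie at least $cN^{-2}$ above it. Its energy is
\begin{equation}
E(\vec n)=-\frac{N^2\omega^2}{4(N-1)}\,\sigma^2(\vec n)-\frac{N^2\omega^4}{192}\,\sigma^4(\vec n)+O\big(\omega^2\lambda^2(\lambda^2+N^{-1/2})\big).
\end{equation}
\end{theorem}

The proof is at the end of Appendix~\ref{app:wave}. The labelling by populations introduced in Ref.~\cite{DW} thus survives at finite coupling, and the two leading energy shifts depend on $\vec n$ only through $\sigma^2$.

\section{Range of validity of the effective model}

We measure the accuracy of the second-order model by its worst-case error up to the rescaled time $\tau$, ignoring a global phase:
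\begin{equation}
\mathcal E(\tau)=\sup_{\omega^2|t|\le\tau}\ \min_\vartheta\big\|\big(e^{-iHt}-e^{i\vartheta}e^{-iH_2t}\big)\Pi\big\| .
\end{equation}

\begin{theorem}\label{th:dyn}
(a) For $\lambda\le\lambda_0$ and all $t$,
\begin{align}
\|(e^{-iHt}-e^{-i\Heff t})\Pi\|&\le C\big(\zeta+\tau e^{-c/\lambda^2}\big),\label{eq:d1}\\
\|(e^{-iHt}-e^{-i(H_2+H_4)t})\Pi\|&\le C\big(\zeta+\lambda^2\tau(\lambda^2+N^{-1/2})\big),\label{eq:d2}\\
\|(e^{-iHt}-e^{-iH_2t})\Pi\|&\le C\big(\zeta+\lambda^2\tau\big).\label{eq:d3}
\end{align}
(b) For spin-orbit coupling, and after decreasing $\lambda_0$ if necessary, there are constants $N_0$ and $\tau_0$ such that
\begin{equation}
c\,\min(1,\lambda^2\tau)\le\mathcal E(\tau)\le C\min(1,\lambda^2\tau)
\label{eq:sharp}
\end{equation}
whenever $N\ge N_0$, $N^{-1/2}\le\lambda\le\lambda_0$ and $\tau\ge\tau_0$.
\end{theorem}

\begin{proof}
Duhamel's formula gives $\|e^{-iHt}U-Ue^{-i\Heff t}\|\le|t|\,\|HU-U\Heff\|$. Together with Eqs.~\eqref{eq:m1} and \eqref{eq:m2}, this is Eq.~\eqref{eq:d1}. Equations~\eqref{eq:d2} and \eqref{eq:d3} follow from Eq.~\eqref{eq:m3} and $\|H_4\|\le C\omega^2\lambda^2$. In (b) we have $\zeta\le2\lambda^2$, so the upper bound follows from Eq.~\eqref{eq:d3}.

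For the lower bound, let $\bar H_4$ be the average of $e^{iH_2t'}H_4e^{-iH_2t'}$ over $t'$ between $0$ and $t$, and put $\tau'=\omega^2|t|$. On the GPES manifold,
\begin{equation}
e^{iH_2t}e^{-i(H_2+H_4)t}=1-it\bar H_4+O(\lambda^4\tau'^2).
\end{equation}
The normalized trace of $\bar H_4$ equals that of $H_4$, which is the uniform average of $\langle H_4\rangle_u$ over $u$. By Eqs.~\eqref{eq:H4} and \eqref{eq:symbol} it is at most $-\gamma\omega^2\lambda^2$, with $\gamma>0$ independent of $N$. Some state therefore has $\langle\bar H_4\rangle\le-\gamma\omega^2\lambda^2$.

Next take the state fully polarized along $z$ if $\phi\ne\pi$, or along $x$ if $\phi=\pi$. It is an eigenstate of $H_2$, and Eq.~\eqref{eq:symbol} vanishes on it, so it has $\langle\bar H_4\rangle=0$. Comparing the two expectations gives $\|1-it\bar H_4-e^{i\vartheta}\|\ge\gamma\lambda^2\tau'/2$ for every $\vartheta$. With Eq.~\eqref{eq:d2}, the error at time $t$ is at least
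\begin{equation}
\lambda^2\tau'\Big[\frac\gamma2-C\Big(\frac1{\tau'}+\lambda^2\tau'+\lambda^2+N^{-1/2}\Big)\Big].
\end{equation}
Choose $\tau_0$ and $N_0$ large, $c_0$ small, and $\lambda_0^2\le c_0/\tau_0$. The bracket then exceeds $\gamma/4$ for $\tau_0\le\tau'\le c_0/\lambda^2$. Taking $\tau'=\min(\tau,c_0/\lambda^2)$ completes the proof.
\end{proof}

The oscillations of the total spin found in Ref.~\cite{DW} take place at $\tau$ of order one. Within the range $\lambda\le\lambda_0$, and at any fixed $\tau\ge\tau_0$, the error of the second-order model tends to zero for large $N$ if and only if $N\hbar\Omega/|\JSE|\to0$. A small ratio $\omega/\varepsilon$, the criterion of Ref.~\cite{DWshort}, therefore does not by itself make the evolved state accurate. For $\lambda=\lambda_0$ that ratio tends to zero while the error stays finite.

At fixed small $\lambda$ and large $N$ there are two separate time scales. The second-order model fails at $\tau\sim\lambda^{-2}$. By Eq.~\eqref{eq:d1}, the state remains close to the GPES manifold until $\tau$ is exponentially large in $\lambda^{-2}$.

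\section{Spin squeezing}

We now take spin-orbit coupling with $\phi=\pi$ and the initial state $|\max\rangle=|s\rangle^{\otimes N}$, as in Ref.~\cite{DW}. With $n=2sN$, the squeezing parameter~\cite{Wineland} is $\xi^2=n\,\Delta J_{\perp,\min}^2/|\langle\vec J\rangle|^2$.

The two terms in Eq.~\eqref{eq:Wpi} commute, and the eigenvalues of $s_x^2$ differ by integers. At the revival times $t\in(2\pi/\chi N)\mathbb Z$, the evolution $e^{-iWt}$ therefore equals the twisting $e^{-i\theta J_x^2}$, with $\theta=\chi t$, up to a phase.

We use the exact OAT results of Kitagawa and Ueda~\cite{KU}. In the state $e^{-i\theta J_x^2}|\max\rangle$,
\begin{equation}
\langle J_z\rangle=\frac n2\cos^{n-1}\theta,\qquad\langle J_x^2\rangle=\frac n4,\qquad
\langle J_y^2\rangle=\frac n4\Big[1+\frac{n-1}2\big(1-\cos^{n-2}2\theta\big)\Big].
\label{eq:KU}
\end{equation}
For $|\theta|$ of order $n^{-2/3}$, the minimal transverse variance is $[1+o(1)]\frac n4[(n\theta)^{-2}+n^2\theta^4/6]$. The optimum is $\xi^2\simeq\frac12(3/n)^{2/3}$, at $\theta_{\rm opt}=3^{1/6}n^{-2/3}$.

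Let $t_*$ be the revival time closest to $\theta_{\rm opt}/\chi$. Revivals are spaced by $2\pi/N\ll\theta_{\rm opt}$ in $\theta$, so $\chi t_*=[1+o(1)]\theta_{\rm opt}$. Thus $t_*$ is of order $N^{7/3}/\lambda^2$, and $\tau$ is of order $N^{1/3}$. At fixed $\lambda$, Eq.~\eqref{eq:sharp} shows that the second-order model has failed as a uniform approximation long before $t_*$. Its prediction for the squeezing nevertheless survives.

\begin{theorem}\label{th:sq}
For every $s$ and $N^{-1}\le\lambda\le\lambda_0$, the state $e^{\mp iHt_*}|\max\rangle$ has
\begin{equation}
\xi^2\le\big[1+C\lambda+o(1)\big]\,\frac12\Big(\frac{3}{2sN}\Big)^{2/3},
\end{equation}
where $o(1)\to0$ as $N\to\infty$, uniformly in $\lambda$.
\end{theorem}

\begin{proof}
The Hamiltonian and the initial state are invariant under a rotation by $\pi$ about $z$ combined with a translation by one site. The mean spin therefore points along $z$. Since $W$ is a function of the conserved populations, the state at $t=\pm t_*$ equals $e^{-i\theta J_x^2}\cV|\max\rangle$ up to a phase, where $\cV=e^{-i(H-W)t}$ commutes with $J_x$. Appendix~\ref{app:res} proves that, for $\|a\|\le1$ and $1+\tau\le N$,
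\begin{equation}
\big\|[\cJ[a],\cV]\,\Pi\big\|\le C\Big(\lambda N^{1/2}+\lambda^2N^{1/4}(1+\tau)^{3/4}+1+\tau\Big).
\label{eq:comm}
\end{equation}
At $t=\pm t_*$ the right-hand side is at most $C\beta$, with $\beta=\lambda N^{1/2}+N^{1/3}$.

Write $\tilde O=e^{i\theta J_x^2}Oe^{-i\theta J_x^2}$. The ladder operators $L_\pm=J_y\pm iJ_z$ satisfy $\tilde L_\pm=L_\pm e^{i\theta(1\pm2J_x)}$, and the last factor commutes with $\cV$ and with $\Pi$. Hence $\|[\tilde J_y,\cV]\Pi\|$ and $\|[\tilde J_z,\cV]\Pi\|$ are at most $C\beta$. In particular $\langle J_z\rangle$ differs from its OAT value by $O(\beta)$, and so equals $[1+o(1)]n/2$.

Let $O=J_x\cos\alpha+J_y\sin\alpha$ be the best-squeezed component of the OAT state. Then $\|\tilde O|\max\rangle\|$ is of order $N^{1/6}$. By Eq.~\eqref{eq:KU}, $\|\tilde J_y|\max\rangle\|$ is of order $N^{5/6}$ and $\|J_x|\max\rangle\|$ is of order $N^{1/2}$. The triangle inequality gives $|\sin\alpha|\le CN^{-1/3}$. Therefore
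\begin{equation}
\|\tilde O\cV|\max\rangle\|\le\|\tilde O|\max\rangle\|+C\beta|\sin\alpha|\le\big(1+C\lambda+CN^{-1/6}\big)\|\tilde O|\max\rangle\| ,
\end{equation}
which proves the claim.
\end{proof}

Reference~\cite{DW} observed, for $N=12$ and $s=1$, that a return to the Dicke manifold does not restore squeezing at $\phi=\pi$. According to Eq.~\eqref{eq:Wpi}, the first return for those parameters occurs at $\theta=\pi/12$, almost twice $\theta_{\rm opt}$. Theorem~\ref{th:sq} shows that the loss of squeezing does not persist in large systems.

\section{Summary and Conclusions}

We have extended the ground population eigenstates of the $\mathrm{SU}(d)$ spin-exchange ring to light couplings up to $\hbar\Omega=\lambda_0|\JSE|/N$. The dressed states span a manifold that is invariant up to exponentially small errors, and for a staggered coupling they are exact eigenstates. The leading correction to the known effective Hamiltonian is Eq.~\eqref{eq:H4}. It fixes the error of the second-order model up to constants. A static staggered coupling in this range generates OAT-level squeezing for every atomic spin.

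The proof of Theorem~\ref{th:main} also applies to $K+\sum_jw_{j,j+1}$ for any Hermitian, swap-symmetric $w$. One sets $\omega^2=\|w\|$, skips the transformation of Appendix~\ref{app:dress}, and takes $Z=B$. This proves gap protection for nearest-neighbour rings at the scale $\|w\|\sim N^{-2}$ suggested by Bogoliubov theory~\cite{Bahamnia,Duha}.

Our results concern the SE model and do not include the corrections to it from the Fermi--Hubbard model. We have not optimized the constants, and we make no claim for $\lambda>\lambda_0$ or for the phases excluded by Eq.~\eqref{eq:phi}. The squeezing theorem is restricted to $\phi=\pi$.

\appendix

\section{Properties of pair operators}\label{app:pair}

For a real function $F$ on unordered pairs of sites, put $w[F]=\sum_{i<j}F_{ij}w_{ij}$ and $\langle F,F'\rangle=\sum_{i<j}F_{ij}F'_{ij}$. Let $e^a$ be the image of the pair $e$ under the transposition $(a,a+1)$, and define $(LF)_e=\sum_a(F_e-F_{e^a})$. Then
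\begin{equation}
\sum_a\big(w[F]-P_aw[F]P_a\big)=w[LF],\qquad Kw[F]\Pi=w[LF]\Pi .
\label{eq:L}
\end{equation}

Call $F$ balanced if $\sum_{j\ne i}F_{ij}=0$ for every $i$. For balanced $F$ and $F'$,
\begin{equation}
\Pi w[F]\Pi=0,\qquad\Pi w[F]w[F']\Pi=\langle F,F'\rangle\,\Gamma .
\label{eq:gram}
\end{equation}
Indeed, $\Pi w_e\Pi$ does not depend on $e$, and $\Pi w_ew_{e'}\Pi$ depends only on $|e\cap e'|$. For fixed $e$, the sum of $F'_{e'}$ over pairs sharing exactly one site with $e$ is $-2F'_e$. The sum over pairs disjoint from $e$ is $F'_e$.

Suppose that $F$ depends only on the separation $r\in\{1,\dots,N-1\}$, with $F(r)=F(N-r)$. Then $F$ is balanced if $\sum_rF(r)=0$, and
\begin{equation}
(LF)(r)=4F(r)-2F(r-1)-2F(r+1)\quad(2\le r\le N-2),\qquad(LF)(1)=2F(1)-2F(2).
\end{equation}
We have $B=w[f]$, where $f(r)=\delta_{r,1}+\delta_{r,N-1}-2/(N-1)$. Substitution shows that the balanced solution of $LF_0=f$ is
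\begin{equation}
F_0(r)=\frac{N(N+1)/6-r(N-r)}{2(N-1)} .
\end{equation}
Hence $K^{-1}B\Pi=w[F_0]\Pi$. Since $\langle f,F_0\rangle=NF_0(1)=N(N-2)(N-3)/[12(N-1)]$, Eq.~\eqref{eq:gram} gives Eq.~\eqref{eq:H4}.

We also need the bound
\begin{equation}
\|(K+\mu)^{-1/2}B\Pi\|^2\le C\omega^4N\mu^{-1/2}\qquad(\mu\ge N^{-2}).
\label{eq:green}
\end{equation}
Let $F=(L+\mu)^{-1}f$, which is balanced and depends only on $r$. By Eqs.~\eqref{eq:L} and \eqref{eq:gram}, the left-hand side is $I\|\Gamma\|$, where
\begin{equation}
I=\langle f,F\rangle=NF(1),\qquad I=\langle F,(L+\mu)F\rangle=N|\nabla F|^2+\tfrac12\mu N|F|^2 .
\end{equation}
Here $|\cdot|$ is the $\ell^2$ norm in $r$, and $\nabla F(r)=F(r+1)-F(r)$. For every $r$ we have $F(1)^2\le F(r)^2+2|F||\nabla F|$. Averaging over $r$ gives
\begin{equation}
F(1)^2\le\frac{|F|^2}{N-1}+2|F||\nabla F|\le\frac{CI}{N\mu^{1/2}} .
\end{equation}
Thus $I\le CN\mu^{-1/2}$, which proves Eq.~\eqref{eq:green}.

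\section{Bounds relative to the exchange energy}\label{app:bounds}

Define
\begin{equation}
\cK=N^2K,\qquad\Lambda=(1+\cK)^{1/2},\qquad\rel O=N^2\|\Lambda^{-1}O\Lambda^{-1}\| .
\end{equation}
We use repeatedly that $\|\psi\|\le\|\Lambda\psi\|$ and $N\|K^{1/2}\psi\|\le\|\Lambda\psi\|$.

\begin{lemma}\label{lem:loc}
Let $o_j$, with $\|o_j\|\le1$, act on the window of $r\le9$ consecutive sites starting at $j$. Let $\pi_j$ project onto the symmetric states of that window.

(a) If $o_j\pi_j=\pi_jo_j=0$, then $\rel{\sum_jo_j}\le C$.

(b) If $\pi_jo_j\pi_j=0$, then $\rel{\sum_jo_j}\le CN^{3/2}$.

(c) If $r\le8$, the $o_j$ are translates of one operator, and $k\in\frac{2\pi}N\mathbb Z$ has $e^{ik}\ne1$, then $O=\sum_je^{ikj}o_j$ satisfies $\Pi O\Pi=0$ and $\rel O\le CN^{3/2}/|1-e^{ik}|$.
\end{lemma}

\begin{proof}
On a window of bounded length, $1-\pi_j$ is at most a constant times the sum of $1-P_a$ over the bonds of the window. Hence $\sum_j\|(1-\pi_j)\psi\|^2\le C\|K^{1/2}\psi\|^2$. Part (a) follows from $o_j=(1-\pi_j)o_j(1-\pi_j)$ and the Cauchy--Schwarz inequality.

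For (b), write $o_j=(1-\pi_j)o_j+\pi_jo_j(1-\pi_j)$. Then
\[
\Big|\Big\langle\psi,\sum_jo_j\psi'\Big\rangle\Big|\le C\sqrt N\big(\|K^{1/2}\psi\|\|\psi'\|+\|\psi\|\|K^{1/2}\psi'\|\big)\le CN^{-1/2}\|\Lambda\psi\|\|\Lambda\psi'\| .
\]

For (c), write $(1-e^{ik})O=\sum_je^{ikj}(o_j-o_{j-1})$. Each difference vanishes between symmetric states of a window of $r+1$ sites, so (b) applies.
\end{proof}

\begin{lemma}\label{lem:one}
Let $x$ be Hermitian with $\|x\|\le1$. Let $b_1,\dots,b_N$ be real, with $\sum_ib_i=0$, $|b_i|\le1$ and $\sum_i|b_i-b_{i+1}|\le2$. Then $X=\sum_ib_ix(i)$ satisfies $\|X\psi\|^2\le CN\|\Lambda\psi\|^2$.
\end{lemma}

\begin{proof}
Put $p_a=(1-P_a)/2$, so that $\sum_a\|p_a\psi\|^2=\frac12\|K^{1/2}\psi\|^2$. Any operator $Y$ with $P_aYP_a=-Y$ satisfies
\begin{equation}
Y=p_aY+Yp_a .
\label{eq:odd}
\end{equation}
Summation by parts gives $X=\sum_a\beta_aY_a$, with $Y_a=x(a)-x(a+1)$ and $\beta_a=\sum_{i\le a}b_i$. Here $|\beta_a|\le N$, and $X$ commutes with each $Y_a$. By Eq.~\eqref{eq:odd},
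\[
\|X\psi\|^2=\sum_a\beta_a\Big(\langle\psi,[X,p_a]Y_a\psi\rangle+\langle p_a\psi,Y_aX\psi\rangle+\langle Y_aX\psi,p_a\psi\rangle\Big).
\]
Since $\|[X,p_a]\|\le C|b_a-b_{a+1}|$, we obtain
\[
\|X\psi\|^2\le CN\|\psi\|^2+CN^{3/2}\|K^{1/2}\psi\|\,\|X\psi\| .
\]
This implies $\|X\psi\|^2\le C(N\|\psi\|^2+N^3\|K^{1/2}\psi\|^2)$, as claimed.
\end{proof}

\begin{lemma}\label{lem:key}
$\|\Lambda^{-1}B\Lambda^{-1}\|\le C\|w\|$. In particular $\rel B\le C\lambda^2$.
\end{lemma}

\begin{proof}
Expand
\begin{equation}
w=\sum_\nu x_\nu\otimes y_\nu,\qquad\|x_\nu\|=1,\qquad\sum_\nu\|y_\nu\|\le C\|w\|,
\label{eq:wexp}
\end{equation}
with at most $d^2$ terms and Hermitian factors. By Eq.~\eqref{eq:L}, $B=\sum_aD_a$, where
\[
D_a=w[F_0]-P_aw[F_0]P_a=\sum_\nu\big[y_\nu(a)-y_\nu(a+1)\big]\sum_ib_ix_\nu(i).
\]
The coefficients are $b_a=b_{a+1}=0$ and
\[
b_{a+1+r}=F_0(r+1)-F_0(r)=\frac{2r+1-N}{2(N-1)}\qquad(1\le r\le N-2).
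\]
They satisfy the hypotheses of Lemma~\ref{lem:one}, so $\|D_a\psi\|\le C\|w\|\sqrt N\|\Lambda\psi\|$. Each $D_a$ is Hermitian and obeys Eq.~\eqref{eq:odd}. Also $\sum_a\|p_a\psi\|\le\sqrt N\|K^{1/2}\psi\|$. Therefore
\[
|\langle\psi,B\psi'\rangle|\le\sum_a\big(\|p_a\psi\|\|D_a\psi'\|+\|D_a\psi\|\|p_a\psi'\|\big)\le C\|w\|\,\|\Lambda\psi\|\|\Lambda\psi'\| .\qedhere
\]
\end{proof}

\section{Removal of the linear coupling}\label{app:dress}

Define the matrices $y_j=\omega[e^{i\phi j}A/(1-e^{-i\phi})+{\rm h.c.}]$, so that $y_j-y_{j-1}=v_j$. With $Y_j=y_j(j)-y_j(j+1)$ we have $V=\sum_jY_j$ and $P_jY_j=-Y_jP_j$. The operator
\begin{equation}
S=\varepsilon^{-1}\sum_jP_jY_j
\end{equation}
is anti-Hermitian and satisfies $S\Pi=-V\Pi/\varepsilon$. Consequently
\begin{equation}
\|(e^{\pm S}-1)\Pi\|\le\|S\Pi\|=(\|H_2\|/\varepsilon)^{1/2}\le C\lambda N^{-1/2}.
\label{eq:Sbound}
\end{equation}

With $\mathcal DO=[O,S]$, we expand
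\begin{equation}
e^{-S}He^S=K+\sum_{n\ge1}O_n,\qquad O_n=\frac{\mathcal D^nK}{n!}+\frac{\mathcal D^{n-1}V}{(n-1)!}.
\end{equation}
If $O$ acts on $r$ consecutive sites, then $\mathcal DO$ is a sum of at most $r+1$ terms. Each acts on at most $r+1$ consecutive sites and has norm at most $C\omega\|O\|$. It follows that
\begin{equation}
\|O_n\|\le N(C\omega)^n .
\label{eq:On}
\end{equation}
For $n\le3$, we collect the nested commutators that start from bond or site $j$. This writes $O_n$ as a sum of harmonics $\sum_je^{im\phi j}o_j$, with $m=-n,-n+2,\dots,n$. In each harmonic the $o_j$ are translates of an operator on at most $8$ sites, of norm at most $C\omega^n$.

\paragraph{First order.}
We have $T:=O_1=\sum_jT_j$, where $T_j=Y_j+\varepsilon^{-1}[K_j,P_jY_j]$ and $K_j=\sum_{a=j-1}^{j+1}(1-P_a)$. Let $\pi$ symmetrize the sites $j-1,\dots,j+2$. Let $\Delta$ be the linear map on one-body operators given by $\Delta a(i)=2a(i)-a(i-1)-a(i+1)$. Then
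\[
T_j\pi=(Y_j-\varepsilon^{-1}K_jY_j)\pi=M_j\pi,\qquad M_j=Y_j-\varepsilon^{-1}\Delta Y_j .
\]
Both $T_j$ and $M_j$ are Hermitian, and $\sum_jM_j=V-\varepsilon^{-1}\Delta V=0$. Thus $T=\sum_j(T_j-M_j)$, and each term is annihilated by its $\pi$ on both sides. By Lemma~\ref{lem:loc}(a),
\begin{equation}
T\Pi=\Pi T=0,\qquad\rel T\le C\omega .
\label{eq:T}
\end{equation}

\paragraph{Second order.}
We have $O_2=\frac12[T,S]+\frac12[V,S]$, so $\Pi O_2\Pi=-\Pi V^2\Pi/\varepsilon=N\Pi w_{12}\Pi$. If $\phi\ne\pi$, the harmonics $m=\pm2$ are covered by Lemma~\ref{lem:loc}(c). The rest of $O_2$, or all of it if $\phi=\pi$, is a translation-invariant sum $\sum_jo_j$ with $\Pi o_j\Pi=\Pi w_{12}\Pi$.

An operator on the symmetric subspace of $r$ sites is determined by its expectations in the states $u^{\otimes r}$. Hence $\pi_j(o_j-w_{j,j+1})\pi_j=0$, and Lemma~\ref{lem:loc}(b) applies. The operator $E_2=O_2-\sum_jw_{j,j+1}$ therefore satisfies
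\begin{equation}
\Pi E_2\Pi=0,\qquad\rel{E_2}\le C\omega^2N^{3/2}=C\lambda^2N^{-1/2}.
\label{eq:E2}
\end{equation}

\paragraph{Higher orders.}
By Eq.~\eqref{eq:phi}, all harmonics of $O_3$ oscillate. Lemma~\ref{lem:loc}(c) and Eq.~\eqref{eq:On} give
\begin{equation}
\Pi O_3\Pi=0,\qquad\rel{O_3}\le C\omega^3N^{3/2},\qquad\rel{O_n}\le N^3(C\omega)^n\quad(n\ge4).
\label{eq:O3}
\end{equation}

Altogether,
\begin{equation}
e^{-S}He^S=K+W+Z,\qquad Z=T+B+E,\qquad E=E_2+\sum_{n\ge3}O_n,
\label{eq:normal}
\end{equation}
and for small $\lambda_0$,
\begin{equation}
\rel E\le C\lambda^2N^{-1/2},\qquad N^2\|\Pi Z\Pi\|\le C\lambda^4/N .
\label{eq:E}
\end{equation}

\section{Detailed construction of the dressed manifold}\label{app:wave}

\subsection{Norms that control commutators with $W$}

For an invertible $d\times d$ matrix $g$, put $O^g=g^{\otimes N}O(g^{\otimes N})^{-1}$. For $0\le\rho\le1$, define
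\begin{equation}
\|O\|_\rho=\sup\big\{\|O^g\|:\ \|g\|\le e^\rho,\ \|g^{-1}\|\le e^\rho\big\}.
\end{equation}
These norms are submultiplicative and increase with $\rho$, and $\|O\|_0=\|O\|$. Permutations and functions of $K$ are unchanged by $O\mapsto O^g$. We need two further properties.

(i) Suppose that $O$ is a linear combination of products of permutations and at most $n$ on-site matrices. Then
\begin{equation}
\|O\|_\rho\le e^{2n\rho}\|O\| .
\label{eq:PL}
\end{equation}
To see this, write $g=g_0e^x$ with $g_0$ unitary, $x$ Hermitian and $\|x\|\le\rho$. The function $z\mapsto O^{\exp(zx)}$ is a finite sum of exponentials $e^{\nu z}$ with operator coefficients and real $|\nu|\le2n\rho$. Its norm equals $\|O\|$ on the imaginary axis. After multiplication by $e^{-2n\rho z}$ it is bounded in the right half-plane, so the Phragm\'en--Lindel\"of principle gives Eq.~\eqref{eq:PL}. Since $\Lambda^{-1}$ is a polynomial in $K$, the same bound holds for $\Lambda^{-1}O\Lambda^{-1}$.

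(ii) For $\rho'<\rho$,
\begin{equation}
\|[\cJ[a],O]\|_{\rho'}\le\frac{\|a\|\,\|O\|_\rho}{\rho-\rho'},\qquad
\|[W,O]\|_{\rho'}\le\frac{C\omega^2\|O\|_\rho}{\rho-\rho'} .
\label{eq:cauchy}
\end{equation}
The first bound is Cauchy's estimate for $z\mapsto O^{g\exp(za)}$ at $z=0$. The second follows from the first, from $\|\cJ[a]\|_\rho\le e^2N\|a\|$, and from Eq.~\eqref{eq:wexp}, which gives
\[
W=\frac1{N-1}\sum_\nu\big(\cJ[x_\nu]\cJ[y_\nu]-\cJ[x_\nu y_\nu]\big).
\]

Put $\cW=N^2W$, $\cZ=N^2Z$ and $Z'=\Lambda^{-1}\cZ\Lambda^{-1}$. We apply Eq.~\eqref{eq:PL} to each order separately and use Lemma~\ref{lem:key} with Eqs.~\eqref{eq:T}--\eqref{eq:O3}. For small $\lambda_0$, and with the subscript denoting $\rho=1$,
\begin{equation}
\|Z'\|_1\le\delta:=C(\lambda^2+\lambda/N)\le\tfrac14,\qquad\|Z'\Pi\|_1+\|\Pi Z'\|_1\le C\lambda^2 .
\label{eq:z}
\end{equation}

\subsection{The wave operator}

We look for $X=QX\Pi$ such that the range of $M=\Pi+X$ is almost invariant. Since $\cW$ commutes with $\Pi$,
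\begin{equation}
(\cK+\cW+\cZ)M=Mh+R(X),\qquad h=\cW\Pi+\Pi\cZ M,
\label{eq:ric}
\end{equation}
where
\begin{equation}
R(X)=Q\cZ\Pi+(\cK+Q\cZ Q)X+\Phi(X),\qquad\Phi(X)=[\cW,X]-X\Pi\cZ(\Pi+X).
\end{equation}
Let $G$ and $G_0$ be the inverses of $\cK+Q\cZ Q$ and of $\cK$ on the range of $Q$. Equation~\eqref{eq:gap} gives $\|\Lambda G_0\Lambda\|\le2$. By Eq.~\eqref{eq:z} and a Neumann series,
\begin{equation}
\|\Lambda G\Lambda\|_1\le4,\qquad\|\Lambda(G-G_0)\Lambda\|\le C\delta .
\end{equation}

Set $X_0=0$ and
\begin{equation}
X_{n+1}=-G\big[Q\cZ\Pi+\Phi(X_n)\big],\qquad\text{so that}\qquad R(X_{n+1})=\Phi(X_{n+1})-\Phi(X_n).
\label{eq:iter}
\end{equation}
The first iterate satisfies $\|\Lambda X_1\|_1\le C_1\lambda^2$. Note that $\Pi\cZ(\Pi+X)=\Pi Z'(\Pi+\Lambda X)$. If $\|\Lambda X\|_\rho$ and $\|\Lambda X'\|_\rho$ are at most $1$, then Eqs.~\eqref{eq:cauchy} and \eqref{eq:z} give
\begin{equation}
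\|\Phi(X)-\Phi(X')\|_{\rho'}\le\frac{C_2\lambda^2}{\rho-\rho'}\,\|\Lambda(X-X')\|_\rho .
\label{eq:lip}
\end{equation}

Choose $n_*=\lfloor1/(16C_2\lambda^2)\rfloor$, which is at least $1$ for small $\lambda_0$. For $1\le n\le n_*+1$, put
\[
\rho_n=1-\frac{n-1}{2n_*},\qquad e_n=\|\Lambda(X_n-X_{n-1})\|_{\rho_n}.
\]
Equations~\eqref{eq:iter} and \eqref{eq:lip} give $e_{n+1}\le8C_2\lambda^2n_*e_n\le e_n/2$. By induction, $e_n\le2^{1-n}C_1\lambda^2$ and $\|\Lambda X_n\|_{\rho_n}\le2C_1\lambda^2\le1$, so Eq.~\eqref{eq:lip} is applicable at every step.

Take $X=X_{n_*}$. Since $\rho_n\ge1/2$ and $X-X_1=-G\Phi(X_{n_*-1})$, we obtain
\begin{equation}
\|\Lambda X\|\le C\lambda^2,\qquad\|[\cW,X]\|+\|\Lambda(X-X_1)\|\le C\lambda^4,\qquad\|R(X)\|\le C\lambda^2e^{-c/\lambda^2}.
\label{eq:X}
\end{equation}
It follows that
\[
\Pi\cZ X=-\Pi\cZ G\cZ\Pi+O(\lambda^6)=-\Pi\cZ G_0\cZ\Pi+O(\lambda^6+\lambda^4\delta).
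\]
Now $Z\Pi=(B+E)\Pi$. Lemma~\ref{lem:key} and Eq.~\eqref{eq:E} therefore give
\begin{equation}
h=N^2(H_2+H_4)+O\big(\lambda^6+\lambda^4N^{-1/2}\big).
\label{eq:h}
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

On the range of $\Pi$, put $\cN=M^\dagger M=1+X^\dagger X$. Define the isometries $U'=M\cN^{-1/2}$ and $U=e^SU'$. Equation~\eqref{eq:m1} follows from Eqs.~\eqref{eq:Sbound} and \eqref{eq:X}. By Eqs.~\eqref{eq:normal} and \eqref{eq:ric},
\begin{align}
N^2(HU-U\Heff)&=e^S(1-U'U'^\dagger)R(X)\,\cN^{-1/2},\\
N^2\Heff&=\cN^{1/2}h\,\cN^{-1/2}+U'^\dagger R(X)\,\cN^{-1/2}.
\end{align}
Since $\lambda^2/N^2=\omega^2$, the first line and Eq.~\eqref{eq:X} prove Eq.~\eqref{eq:m2}.

For the second line, $\|[\cW,\cN]\|\le2\|X\|\,\|[\cW,X]\|\le C\lambda^6$. The power series of the square root gives the same bound for $[\cW,\cN^{1/2}]$. Both $h-\cW\Pi$ and $\cN-1$ are $O(\lambda^4)$, and $R(X)=O(\lambda^6)$. Hence $N^2\Heff=h+O(\lambda^6)$, and Eq.~\eqref{eq:h} proves Eq.~\eqref{eq:m3}.\qed

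\subsection{Proof of Theorem~\ref{th:pi}}

For $\phi=\pi$ we have $y_j=v_j/2$. The operators $S$ and $Z$, and hence all $X_n$, then commute with the populations. Since $W$ is a function of the populations, $[\cW,X_n]=0$. Equation~\eqref{eq:lip} now holds for the iterates in the operator norm, with Lipschitz constant $C\lambda^2$. The iteration therefore converges to a solution of $R(X)=0$ that obeys Eq.~\eqref{eq:X}. For this $X$ we have $HU=U\Heff$, and $U$ commutes with the populations. Each population sector contains exactly one GPES, so $\Heff$ is diagonal and $U|\vec n\rangle$ is an eigenstate.

The corresponding eigenvalue of $\cK+\cZ$ is $O(\lambda^4)$. On the range of $Q$, which has codimension one in the sector, we have $\cK+\cZ\ge\cK-\delta(1+\cK)\ge1$. By the min-max principle, all other eigenvalues in the sector are at least $1$. This proves the statement about the gap.

Finally, $H_2|\vec n\rangle=-N^2\omega^2\sigma^2/[4(N-1)]\,|\vec n\rangle$. The expectation $\langle\vec n|\Gamma|\vec n\rangle$ is an average over four atoms drawn without replacement. Drawing them with replacement changes it by $O(\omega^4/N)$ and gives $\omega^4\sigma^4/16$, as in Eq.~\eqref{eq:symbol}. Equations~\eqref{eq:H4} and \eqref{eq:m3} then give $E(\vec n)$.\qed

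\section{Collective spin under the residual evolution}\label{app:res}

We prove Eq.~\eqref{eq:comm}. Here $\phi=\pi$ and $\lambda\ge1/N$, so $\delta\le C\lambda^2$. We write $\cJ=\cJ[a]$, with $\|\cJ\|\le N$.

\paragraph{Removing $S$.}
Since $S$ commutes with $W$, we have $\cV=e^S\cV'e^{-S}$ with $\cV'=e^{-i(K+Z)t}$. Also $\|[\cJ,e^{\pm S}]\|\le\|[\cJ,S]\|\le C\lambda$. With Eq.~\eqref{eq:Sbound},
\begin{equation}
\|[\cJ,\cV]\Pi\|\le\|[\cJ,\cV']\Pi\|+C\lambda N^{1/2}.
\label{eq:r0}
\end{equation}

\paragraph{States of low energy.}
Let $\cL=1+\cK+\cZ=\Lambda(1+Z')\Lambda$, so that $\cL\ge\Lambda^2/2\ge1/2$. We have $[\cJ,\cL]=\Lambda[\cJ,Z']\Lambda$. By Eqs.~\eqref{eq:cauchy} and \eqref{eq:z},
\begin{equation}
\|\cL^{-1/2}[\cJ,\cL]\cL^{-1/2}\|\le C\lambda^2 .
\end{equation}
This has three consequences.
\begin{itemize}
\item The resolvent identity gives $\|[\cJ,\cL^{-1}]\|\le C\lambda^2$.
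\item The formula $\cL^{-1/2}=\pi^{-1}\int_0^\infty\mu^{-1/2}(\cL+\mu)^{-1}d\mu$, together with $\|\cL^{1/2}(\cL+\mu)^{-1}\|^2\le(\mu+\frac12)^{-1}$, gives $\|[\cJ,\cL^{-1/2}]\|\le C\lambda^2$.
\item Up to a phase, $\cV'=e^{-i\cL t/N^2}$. Duhamel's formula gives $\|\cL^{-1/2}[\cJ,\cV']\cL^{-1/2}\|\le C\lambda^2|t|/N^2=C\tau$.
\end{itemize}
Now $[\cJ,\cV']\cL^{-1}=[\cJ,\cL^{-1/2}\cV'\cL^{-1/2}]-\cV'[\cJ,\cL^{-1}]$. Expanding the first commutator yields
\begin{equation}
\|[\cJ,\cV']\cL^{-1}\|\le C(1+\tau).
\label{eq:r1}
\end{equation}

\paragraph{The high-energy part of a GPES.}
For $1\le m\le N$, put $\Theta=(\cK+\cZ+m)^{-1}\cZ\Pi$. Since $\cK\Pi=0$,
\begin{equation}
(\cK+\cZ)(\Pi-\Theta)=m\Theta,\qquad\text{so}\qquad\|\cL(\Pi-\Theta)\|\le1+2m\|\Theta\| .
\label{eq:r2}
\end{equation}
By Eq.~\eqref{eq:z}, $\cK+\cZ+m\ge(\cK+m)/2$. We use $Z\Pi=(B+E)\Pi$, apply Eq.~\eqref{eq:green} with $\mu=m/N^2$ to $B$, and apply Eq.~\eqref{eq:E} to $E$. This gives
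\begin{equation}
\|\Theta\|\le2m^{-1/2}\|(\cK+m)^{-1/2}\cZ\Pi\|\le C\lambda^2m^{-1/2}\big(m^{-1/4}+N^{-1/2}\big)\le C\lambda^2m^{-3/4}.
\end{equation}

We split $\Pi=\Theta+(\Pi-\Theta)$. For the first part we use $\|[\cJ,\cV']\|\le2N$, and for the second we use Eqs.~\eqref{eq:r1} and \eqref{eq:r2}:
\begin{equation}
\|[\cJ,\cV']\Pi\|\le C\lambda^2Nm^{-3/4}+C(1+\tau)\big(1+\lambda^2m^{1/4}\big).
\end{equation}
Choosing $m=N/(1+\tau)$ and using Eq.~\eqref{eq:r0} proves Eq.~\eqref{eq:comm}.\qed

\end{document}
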